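# Stochastic weak Minty variational inequalities: one sample per iteration, the full range, and matching lower bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

We study inclusions that have an $L$-Lipschitz part and satisfy the weak Minty variational inequality (MVI) with parameter $\rho\le0$. Let $\delta=1+\rho L$, let $D$ bound the initial distance to the solution, and let $\sigma^2$ bound the oracle variance. We give a single-loop method that makes one oracle call per iteration, handles constraints, and converges for every $\delta>0$ without Lipschitz continuity in mean. With two-point oracles, a bias-corrected variant reaches residual $\varepsilon$ after
$$O\Big(\frac{L^2D^2}{\delta\varepsilon^2}+\frac{L^2D^2\sigma^2}{\varepsilon^4}\Big)$$
calls. This holds for additive noise, and for any noise that is Lipschitz in mean once $\varepsilon$ is small. We prove that no randomized algorithm improves either term by more than an absolute constant. In particular, variance reduction cannot beat $\varepsilon^{-4}$, and dimension-free guarantees exist exactly when $\rho>-1/L$.

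## 1 Introduction

For smooth nonconvex minimization, the cost of finding a stationary point from stochastic gradients is known. It is of order $\varepsilon^{-4}$ in general and $\varepsilon^{-3}$ when the oracle is Lipschitz in mean (Arjevani et al., 2019). Nonmonotone variational inequalities are intractable without further structure (Hirsch et al., 1989). One of the weakest structures known to help is the weak MVI of Diakonikolas et al. (2021), in which a more negative parameter $\rho$ permits more nonmonotonicity.

Pethick et al. (2023) showed that this class can be solved without growing batches. Their method, BC-SEG+, needs $\rho>-1/(2L)$ and a two-point oracle that is Lipschitz in mean. Alacaoglu et al. (2024) reached $\rho>-1/L$ with a standard oracle, using nested loops and multilevel Monte Carlo. This leaves the following question.

> *Can one sample per iteration cover every tractable value of $\rho$, and what is the least number of oracle calls?*

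We answer the first part completely. We answer the second in the oracle model of Pethick et al. (2023) for all small $\varepsilon$. Our contributions are as follows.

1. **One call per iteration for all $\rho>-1/L$.** The method allows constraints and needs only unbiased samples of bounded variance. Its complexity has no logarithmic factor, and the residual of the last iterate tends to zero almost surely (Theorems 5.1 and 5.3).
2. **A noise term free of $\rho$.** With bias correction, the coefficient of $\varepsilon^{-4}$ is $O(L^2D^2\sigma^2)$, however close $\rho$ is to $-1/L$ (Theorem 6.1).
3. **Matching lower bounds.** Both terms in the abstract are necessary for every randomized algorithm, even with additive noise and reusable samples (Theorem 7.1). This also determines the deterministic complexity and shows that the threshold $-1/L$ is sharp.

One gap remains. With a single-point oracle, our bounds match in $L,D,\sigma$ and $\varepsilon$, but their noise terms differ by a factor $(1+\rho L)^{-3/2}$.

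## 2 Related work

**Weak MVI.** With an exact oracle, the admissible range grew from $\rho>-1/(8L)$ (Diakonikolas et al., 2021) to $-1/(2L)$ (Pethick et al., 2022) and about $-0.63/L$ (Fan et al., 2024). Alacaoglu et al. (2024) reached $-1/L$ by inexact proximal steps. Their outer and inner bounds together give $\tilde O(\delta^{-3}L^2D^2\varepsilon^{-2})$ calls, where $\delta=1+\rho L$. Pethick et al. (2025) removed the logarithm in $\varepsilon$. We obtain the optimal factor $\delta^{-1}$.

**Stochastic methods.** Choudhury et al. (2023) treat $\rho>-1/(2L)$ with large batches. The multilevel method of Alacaoglu et al. (2024) uses $\tilde O(\varepsilon^{-4})$ calls in expectation. Alacaoglu and Kim (2026) extend it to unbounded variance, which we do not treat. Their single-loop method needs $\rho>-1/(16L)$ and a multi-point oracle that is Lipschitz in mean. Monotone problems admit the faster rate $\tilde O(\varepsilon^{-2})$ (Chen and Luo, 2022).

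**Lower bounds.** Fan et al. (2024) conjectured that $-1/L$ is the limit. Counterexamples are known for particular methods (Gorbunov et al., 2023; Pethick et al., 2025). Zhang et al. (2026) announce a $\Theta(\varepsilon^{-4})$ expected sample complexity for weak Minty root finding at fixed noise variance. We rely only on their summary statement, and claim no priority for that exponent in the unconstrained problem. The statement does not address constraints, the dependence on $\delta$, or reusable samples.

**Techniques.** We use the normal map of Robinson (1992) and the random output of Ghadimi and Lan (2013). Our correction term follows Cutkosky and Orabona (2019) and Pethick et al. (2023). The averaging lemma is in the spirit of Baillon (1975). The lower bounds use zero-chains (Carmon et al., 2020), Bernoulli noise (Arjevani et al., 2019), and the layered path construction of Hirsch et al. (1989) and Rubinstein (2016).

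## 3 Problem formulation and preliminaries

We seek $z\in\mathbb R^n$ with
$$0\in Tz:=Az+Fz,$$
and measure accuracy by $\operatorname{dist}(0,Tz)$.

**Assumption 1.** The operator $F:\mathbb R^n\to\mathbb R^n$ is $L$-Lipschitz and $A$ is maximally monotone. There are $z^\star\in\operatorname{zer}T$ and $\rho\in(-1/L,0]$ such that
$$\langle v,z-z^\star\rangle\ge\rho\|v\|^2\qquad\text{for all }(z,v)\in\operatorname{gph}T. \tag{1}$$

We write $\delta:=1+\rho L\in(0,1]$. If (1) holds with $\rho>0$, we use it with $\rho=0$.

**Stochastic oracle.** Samples $\xi$ are i.i.d., and $\zeta(z,\xi):=\hat F(z,\xi)-Fz$ denotes the noise.

**Assumption 2.** For all $z$, $\mathbb E\,\zeta(z,\xi)=0$ and $\mathbb E\|\zeta(z,\xi)\|^2\le\sigma^2$.

**Assumption 3.** One sample can be queried at two points, and $\mathbb E\|\zeta(z,\xi)-\zeta(z',\xi)\|^2\le M^2\|z-z'\|^2$ for all $z,z'$.

**Remark 3.1.** Assumptions 2 and 3 form the oracle model of Pethick et al. (2023). The constant $M$ is at most their $L_{\hat F}$. Additive noise has $M=0$.

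**Initialization.** Let $\gamma=1/L$. The methods start from a point $y^0$ and an estimate $g^0$ with
$$\|y^0-z^\star\|\le D,\qquad \mathbb E\|g^0-\gamma Fy^0\|^2\le D^2 .$$
If $A\equiv0$, then $g^0=0$ qualifies. In general, a one-time average of $1+\lceil\sigma^2/(LD)^2\rceil$ samples does, at a cost dominated by the bounds below. A single sample also works if $D^2$ is increased by $\sigma^2/L^2$.

## 4 Method

We parametrize the graph of $T$ by a free variable $h\in\mathbb R^n$:
$$z(h)=(\mathrm{id}+\gamma A)^{-1}h,\qquad w(h)=h+\gamma Fz(h),\qquad v(h)=w(h)-z(h)\in\gamma Tz(h).$$
Three facts guide the design.

- One oracle call gives unbiased estimates of $v(h)$ and $w(h)$.
- The map $w$ is cocoercive, so small noisy steps in $h$ can make $w(h)$ track a slowly moving target.
- The weak MVI becomes $\langle v,w-z^\star\rangle\ge\delta\|v\|^2$. Hence $-v$ is a descent direction for the distance to $z^\star$ at points close to $w$.

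We therefore move a slow point $y$ along $-v$ and let $w(h)$ track the extrapolated point $y-m$, where $m$ is a running average of $v$. The stepsizes $\alpha_k$ and $\beta_k=\theta\alpha_k$ may both be small. The large stepsize $\gamma$ enters only through the parametrization.

> **Algorithm 1 (tracking extragradient).** Set $h^0=y^0-g^0$ and $m^0=0$. For $k=0,1,\dots$, draw $\xi_k$ and compute
> $$\begin{aligned}
> z^k&=(\mathrm{id}+\gamma A)^{-1}h^k,\qquad f^k=\gamma\hat F(z^k,\xi_k),\qquad \hat v^k=h^k-z^k+f^k,\\
> h^{k+1}&=(1-\alpha_k)h^k+\alpha_k(y^k-m^k-f^k),\\
> y^{k+1}&=y^k-\beta_k\hat v^k,\\
> m^{k+1}&=(1-\beta_k)m^k+\beta_k\hat v^k .
> \end{aligned}$$

With a two-point oracle, we replace $m^k+f^k$ by a bias-corrected estimate $d^k$.

> **Algorithm 2 (bias-corrected tracking extragradient).** Set $h^0=y^0-g^0$ and $d^0=g^0$. Define $z^k,f^k,\hat v^k,y^{k+1}$ as above, and
> $$\begin{aligned}
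> h^{k+1}&=(1-\alpha_k)h^k+\alpha_k(y^k-d^k),\\
> d^{k+1}&=(1-\beta_k)d^k+\beta_k(\hat v^k+f^k)+\gamma\hat F(z^{k+1},\xi_k)-f^k .
> \end{aligned}$$

**Output.** For constant stepsizes, put $\ell=\lceil1/\beta\rceil$, fix $K\ge\ell$, and run $K+\ell$ iterations. Draw $\tau$ uniformly from $\{0,\dots,K-1\}$, independently of the run, and return
$$\bar z=(\mathrm{id}+\gamma A)^{-1}\Big(\frac1\ell\sum_{k=\tau}^{\tau+\ell-1}h^k\Big).$$
Averaging over this window is what gives the optimal dependence on $\delta$ in our analysis.

Throughout, $c$ is a sufficiently small absolute constant, $\theta=c\delta$, and $0<\alpha_k\le c$. The letter $C$ denotes absolute constants.

## 5 Analysis for the single-point oracle

**Theorem 5.1.** Under Assumptions 1 and 2, Algorithm 1 with constant stepsizes satisfies
$$\mathbb E\operatorname{dist}(0,T\bar z)^2\le C\Big(\frac{L^2D^2}{\beta K}+\frac{\beta\sigma^2}{\delta^{3/2}}\Big).$$
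For $0<\varepsilon\le LD$, suitable $\beta$ and $K$ make this at most $\varepsilon^2$ with
$$O\Big(\frac{L^2D^2}{\varepsilon^2}\Big(\frac1\delta+\frac{\sigma^2}{\delta^{3/2}\varepsilon^2}\Big)\Big)$$
oracle calls.

**Remark 5.2.** Compared with the main theorems of Pethick et al. (2023), the range of $\rho$ is doubled and Assumption 3 is dropped. Each iteration makes one call instead of three.

Diminishing stepsizes give a guarantee for the last iterate.

**Theorem 5.3 (almost sure convergence).** Let Assumptions 1 and 2 hold, with $\sum\alpha_k=\infty$ and $\sum\alpha_k^2<\infty$. Then Algorithm 1 satisfies $\operatorname{dist}(0,Tz^k)\to0$ almost surely. If (1) holds at every zero of $T$, then $z^k$ converges almost surely to a zero of $T$.

## 6 Analysis with bias correction

**Theorem 6.1.** Let Assumptions 1–3 hold and let $\alpha_kM^2\le c\theta L^2$ for all $k$. Algorithm 2 with constant stepsizes satisfies
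$$\mathbb E\operatorname{dist}(0,T\bar z)^2\le C\Big(\frac{L^2D^2}{\beta K}+\beta\sigma^2\Big).$$
For $0<\varepsilon\le LD$, suitable $\beta$ and $K$ make this at most $\varepsilon^2$ with
$$O\Big(\frac{L^2D^2}{\varepsilon^2}\Big(\frac1\delta+\frac{M^2}{\delta^2L^2}+\frac{\sigma^2}{\varepsilon^2}\Big)\Big)$$
oracle calls. Under the same stepsize restriction, Theorem 5.3 also holds for Algorithm 2.

## 7 Lower bounds

An algorithm may be randomized, knows all the parameters, and starts at the origin. At each call it chooses a point $z$ and either a fresh sample or any earlier sample $\xi$. It then receives $\hat F(z,\xi)$.

**Theorem 7.1.** There is an absolute constant $c_0>0$ with the following property. Let $\delta\in(0,1]$, $\sigma\ge0$, $0<\varepsilon\le c_0LD$, and
$$K\le c_0\frac{L^2D^2}{\varepsilon^2}\Big(\frac1\delta+\frac{\sigma^2}{\varepsilon^2}\Big).$$
Then there is a dimension $n$ in which every algorithm making $K$ calls fails on some instance. The instance satisfies Assumptions 1–3 with $A\equiv0$, $M=0$ and $\|z^\star\|\le D$. The output $\bar z$ satisfies $\|F\bar z\|\ge2\varepsilon$ with probability at least $4/5$.

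**Corollary 7.2 (optimal complexity).** Let $\varepsilon\le c_0\min\{LD,\,LD/c_0\}$, and suppose that $M^2\le\delta L^2$ or $\varepsilon M\le\delta\sigma L$. Under Assumptions 1–3, the dimension-free minimax number of calls needed for $\mathbb E\operatorname{dist}(0,T\bar z)^2\le\varepsilon^2$ is
$$\Theta\Big(\frac{L^2D^2}{(1+\rho L)\,\varepsilon^2}+\frac{L^2D^2\sigma^2}{\varepsilon^4}\Big),$$
with absolute constants. This includes exact oracles and additive noise.

*Proof.* Under either condition, the term containing $M$ in Theorem 6.1 is at most one of the other two. Theorem 7.1 gives the lower bound. ∎

**Corollary 7.3 (sharp range).** Let $\rho\le-1/L$ and $\varepsilon\le c_0LD$. Even with an exact oracle, no finite number of calls guarantees residual $\varepsilon$ in all dimensions.

*Proof.* The class contains the instances of Theorem 7.1 for every $\delta>0$. ∎

**Remark 7.4.** The instance for the noise term satisfies (1) with $\rho=0$, and each of its sample operators is $L$-Lipschitz. So the improvement from $\varepsilon^{-4}$ to $\varepsilon^{-3}$ known in minimization has no analogue here.

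## 8 Conclusion

A single loop with one sample per iteration covers the entire range of $\rho$ in which dimension-free guarantees are possible. With bias correction, its complexity is optimal up to an absolute constant in the regimes of Corollary 7.2. We have not determined whether the factor $\delta^{-3/2}$ in Theorem 5.1, or the lower-order term containing $M$ in Theorem 6.1, can be reduced.

# Appendix

## A Prelude

Appendix B collects the deterministic inequalities. Appendix C analyzes both algorithms together, and Appendix D proves Theorem 7.1. In Appendices B and C we divide $T$ and $\hat F$ by $L$, so that $L=\gamma=1$. The notation $\lesssim$ hides absolute constants.

## B Preliminaries

Put $h^\star=z^\star-Fz^\star$. Then $z(h^\star)=w(h^\star)=z^\star$ and $v(h^\star)=0$.

**Lemma B.1.** Let $\Delta$ denote the difference between values at two points $h,h'$. The maps $w$ and $v$ are 2-Lipschitz, and
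$$\|\Delta w\|^2\le2\langle\Delta h,\Delta w\rangle,\qquad\|\Delta h+\Delta v\|^2\le4\langle\Delta h,\Delta w\rangle. \tag{2}$$
Moreover, at every $h$,
$$\delta\|v\|^2\le\langle v,w-z^\star\rangle\le\|w-z^\star\|^2. \tag{3}$$

*Proof.* Let $a=h-z\in Az$. Monotonicity gives $\langle\Delta a,\Delta z\rangle\ge0$, so
$$\|\Delta w-\Delta h\|^2\le\|\Delta z\|^2\le\|\Delta h\|^2-\|\Delta a\|^2 .$$
Since $v=a+(w-h)$, both Lipschitz bounds follow. Expanding the left side gives $\|\Delta w\|^2+\|\Delta a\|^2\le2\langle\Delta h,\Delta w\rangle$. This yields (2), because $h+v=w+a$.

The left inequality in (3) is (1) with $w=z+v$. The right one is equivalent to $\langle w-z^\star,z-z^\star\rangle\ge0$, which holds because $\mathrm{id}+T$ is monotone. ∎

**Lemma B.2 (averaging).** Take finitely many points $h^k$, with values $v^k,w^k$, and let a bar denote the average over $k$. For any $y$, let $Q$ be the average of $\|w^k-y\|^2$. Then
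$$\|v(\bar h)\|^2\le8Q+4\|\bar v\|^2+8\langle\bar v,y-z^\star\rangle .$$

*Proof.* Let $\operatorname{Cov}$ be the average inner product of centered vectors, and let $\operatorname{Var}$ be the corresponding variance. Put $u^k=h^k+v^k$. Apply the second inequality of (2) to $(h^k,\bar h)$ and average:
$$\operatorname{Var}u+\|\bar v-v(\bar h)\|^2\le4\operatorname{Cov}(h,w)=4\operatorname{Cov}(u,w)-4\operatorname{Cov}(v,w).$$
We have $4\operatorname{Cov}(u,w)\le\operatorname{Var}u+4\operatorname{Var}w$. By (3), $-\operatorname{Cov}(v,w)\le\langle\bar v,\bar w-z^\star\rangle$. Also $Q=\operatorname{Var}w+\|\bar w-y\|^2$. Hence
$$\|\bar v-v(\bar h)\|^2\le4\operatorname{Var}w+4\langle\bar v,\bar w-z^\star\rangle\le4Q+\|\bar v\|^2+4\langle\bar v,y-z^\star\rangle .$$
Finally, use $\|v(\bar h)\|^2\le2\|\bar v\|^2+2\|\bar v-v(\bar h)\|^2$. ∎

## C Proofs for the upper bounds

### C.1 A common recursion

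Let $\mathbb E_k$ denote expectation conditional on $g^0,\xi_0,\dots,\xi_{k-1}$. For Algorithm 2, define $m^k:=d^k-Fz^k$. For both algorithms, put
$$v^k=v(h^k),\qquad w^k=w(h^k),\qquad r^k=w^k-y^k+m^k,\qquad\zeta^k=\zeta(z^k,\xi_k).$$
Drop the index $k$ and write $+$ for $k+1$. The updates become
$$y^+=y-\beta(v+\zeta),\qquad m^+=m+\beta(v-m)+\nu,\qquad h^+=h-\alpha(r+\omega). \tag{4}$$

- In Algorithm 1, $\omega=\zeta$ and $\nu=\beta\zeta$.
- In Algorithm 2, $\omega=0$ and $\nu=2\beta\zeta+\zeta(z^+,\xi_k)-\zeta(z,\xi_k)$. Here $z^+$ does not depend on $\xi_k$, and $\|z^+-z\|\le\alpha\|r\|$.

In both cases $\zeta,\nu,\omega$ have conditional mean zero.

Since $w$ need not be differentiable, we compare $h$ with an auxiliary sequence whose next value does not depend on $\xi_k$. Let $\lambda=\sqrt\theta$ and $\tilde h^0=h^0$, and define
$$\tilde h^+=\tilde h-\alpha(\tilde r+\lambda e),\qquad e=\tilde h-h,\qquad\tilde r=\tilde w-y+m,$$
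where $\tilde w=w(\tilde h)$ and $\tilde v=v(\tilde h)$.

In Algorithm 2, induction gives $e\equiv0$ and $\tilde r=r$, and the stepsize condition gives $M^2\alpha^2\le c\beta$. For both algorithms, therefore,
$$\mathbb E_k\|\nu\|^2\le8\beta^2\sigma^2+2c\beta\|\tilde r\|^2 . \tag{5}$$

Put $b=\tilde w-w=\tilde r-r$. Then $e^+=e-\alpha(b+\lambda e)+\alpha\omega$. By (2), $\|b\|^2\le2\langle e,b\rangle$. Expanding the square and using $\alpha\le1/2$ gives
$$\mathbb E_k\|e^+\|^2\le(1-\alpha\lambda)\|e\|^2+\alpha^2\,\mathbb E_k\|\omega\|^2 . \tag{6}$$

### C.2 The potential function

For an absolute constant $C_1\ge1$ chosen below, define
$$\begin{aligned}
\mathcal W&=\|y-z^\star\|^2+\|m\|^2+\|\tilde r\|^2-3\theta\|\tilde v\|^2-2\theta\langle\tilde v,\tilde r+e\rangle,\\
\mathcal U&=\mathcal W+C_1\lambda\|e\|^2,\\
\mathcal N&=\|y-z^\star\|^2+\|m\|^2+\|\tilde r\|^2+C_1\lambda\|e\|^2 .
\end{aligned}$$
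Let $\bar\sigma^2=\delta^{-3/2}\sigma^2$ for Algorithm 1 and $\bar\sigma^2=\sigma^2$ for Algorithm 2.

**Lemma C.1.** We have $\frac12\mathcal N\le\mathcal U\le2\mathcal N$ and $\mathbb E\,\mathcal U_0\lesssim D^2$. Moreover,
$$\mathbb E_k\,\mathcal U^+\le\mathcal U-\frac\beta2\big(\delta\|v\|^2+\|m\|^2+\|\tilde r\|^2+\|e\|^2\big)+C\beta^2\bar\sigma^2 . \tag{7}$$

*Proof.* **Comparison.** By (3) and $\theta=c\delta$,
$$\theta\|\tilde v\|^2\le c\|\tilde w-z^\star\|^2\le3c\big(\|y-z^\star\|^2+\|m\|^2+\|\tilde r\|^2\big).$$
Also $|\mathcal U-\mathcal N|\le5\theta\|\tilde v\|^2+\theta\|\tilde r\|^2+\theta\|e\|^2$. This is at most $\mathcal N/2$ for small $c$.

**Initial value.** We have $\|h^0-h^\star\|\le2\|y^0-z^\star\|+\|g^0-Fy^0\|$. In Algorithm 2,
$$\|m^0\|\le\|g^0-Fy^0\|+\|y^0-z^\star\|+\|h^0-h^\star\|.$$
Since $e^0=0$ and $r^0=w(h^0)-w(h^\star)+z^\star-y^0+m^0$, it follows that $\mathbb E\,\mathcal N_0\lesssim D^2$.

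**Increments.** Let $\Delta$ now denote the change over one iteration. Define the following quantities, none of which depends on $\xi_k$:
$$p=\frac{\Delta\tilde w}{\alpha},\qquad s=\frac{\Delta\tilde h+\Delta\tilde v}{\alpha},\qquad q=\tilde r+\lambda e+s,\qquad t=p+\theta(2v-m).$$
By (2), $S^2:=-\langle\tilde r+\lambda e,p\rangle$ is nonnegative, with $\|p\|\le\sqrt2S$ and $\|s\|\le2S$. The increments are
$$\Delta\tilde v=\alpha q,\qquad\Delta\tilde r=\alpha t+\beta\zeta+\nu,\qquad\mathbb E_k\Delta e=-\alpha(b+\lambda e).$$
Using $y-m=w-r$ and (3) in the first estimate below, we obtain
$$\begin{aligned}
\mathbb E_k\Delta\big(\|y-z^\star\|^2+\|m\|^2\big)&\le-2\beta\big(\delta\|v\|^2+\|m\|^2-\langle v,r\rangle\big)+\beta^2\big(\|v\|^2+\|v-m\|^2\big)\\
&\qquad+\mathbb E_k\big(\|\beta\zeta\|^2+\|\nu\|^2\big),\\
\mathbb E_k\Delta\|\tilde r\|^2&=-2\alpha S^2-2\alpha\lambda\langle e,p\rangle+2\beta\langle\tilde r,2v-m\rangle+\alpha^2\|t\|^2+\mathbb E_k\|\beta\zeta+\nu\|^2,\\
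-3\theta\,\Delta\|\tilde v\|^2&\le-6\beta\langle\tilde v,q\rangle,\\
-2\theta\,\mathbb E_k\Delta\langle\tilde v,\tilde r+e\rangle&=-2\beta\langle q,\tilde r+e\rangle-2\beta\langle\tilde v+\alpha q,\;t-b-\lambda e\rangle .
\end{aligned}$$
The coefficients of $\mathcal W$ are chosen so that the largest cross terms cancel:
$$2\langle v,r\rangle+4\langle v,\tilde r\rangle-6\langle\tilde v,\tilde r\rangle+2\langle\tilde v,b\rangle=\langle v-\tilde v,\,6\tilde r-2b\rangle .$$
Add the four estimates and use (5):
$$\mathbb E_k\Delta\mathcal W\le-2\beta\Big(\delta\|v\|^2+\|m\|^2+\langle m,\tilde r\rangle+\|\tilde r\|^2+\frac{S^2}{\theta}\Big)+\beta\mathcal R+6c\beta\|\tilde r\|^2+27\beta^2\sigma^2,$$
where
$$\begin{aligned}
\mathcal R={}&\langle v-\tilde v,6\tilde r-2b\rangle-\tfrac2\lambda\langle e,p\rangle-\langle\tilde v,6s+4\lambda e+2t\rangle-2\langle q,e\rangle\\
&-2\langle s+\lambda e,\tilde r\rangle\\
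&+\beta\big(\|v\|^2+\|v-m\|^2\big)+\tfrac\alpha\theta\|t\|^2-2\alpha\langle q,t-b-\lambda e\rangle .
\end{aligned}$$

**Remainder.** Put $X=\lambda\|v\|+\|e\|$ and $Y=S/\lambda+\|\tilde r\|+\|m\|$. Lemma B.1 gives
$$\|v-\tilde v\|,\ \|b\|,\ \lambda\|\tilde v\|\le2X,\qquad\|p\|,\ \|s\|,\ \|t\|\lesssim\lambda(X+Y),\qquad\|q\|\lesssim X+Y .$$
The three lines of $\mathcal R$ are thus bounded by constant multiples of $X(X+Y)$, $\lambda(X+Y)Y$ and $\alpha(X+Y)^2$, respectively. These constants do not depend on $c$. For small $c$, Young's inequality gives
$$\mathcal R\le\frac14\Big(\frac{S^2}\theta+\|\tilde r\|^2+\|m\|^2\Big)+C_0\big(\theta\|v\|^2+\|e\|^2\big),$$
with $C_0$ independent of $c$.

Take $c\le\min\{1/C_0,1/24\}$, and note that $2(\|m\|^2+\langle m,\tilde r\rangle+\|\tilde r\|^2)\ge\|m\|^2+\|\tilde r\|^2$. Then
$$\mathbb E_k\Delta\mathcal W\le-\frac\beta2\big(\delta\|v\|^2+\|m\|^2+\|\tilde r\|^2\big)+C_0\beta\|e\|^2+27\beta^2\sigma^2 .$$
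Add $C_1\lambda$ times (6), with $C_1=C_0+1$. Since $\alpha\lambda^2=\beta$ and $\lambda\alpha^2=\theta^{-3/2}\beta^2$, this proves (7). ∎

### C.3 The rates in Theorems 5.1 and 6.1

Let $R=D^2/(\beta K)+\beta\bar\sigma^2$, and note that $1\le\beta\ell\le2$. Sum (7) over at most $K+\ell\le2K$ steps and use $\|r\|\le\|\tilde r\|+2\|e\|$:
$$\max_{k\le K+\ell}\mathbb E\|y^k-z^\star\|^2+\beta\sum_{k<K+\ell}\mathbb E\big(\|m^k\|^2+\|\tilde r^k\|^2+\|r^k\|^2\big)\lesssim\beta KR . \tag{8}$$
From now on, expectations include $\tau$. For each $0\le i\le\ell$, (8) shows that $m^{\tau+i}$, $\tilde r^{\tau+i}$ and $r^{\tau+i}$ have second moments $\lesssim R$.

By (4),
$$y^{\tau+i}-y^\tau=m^\tau-m^{\tau+i}-\beta\sum_{j=\tau}^{\tau+i-1}m^j+\sum_{j=\tau}^{\tau+i-1}(\nu^j-\beta\zeta^j).$$
Given $\tau$, the last sum is a martingale. By (5), its second moment is $\lesssim\ell(\beta^2\sigma^2+\beta R)\lesssim R$. Therefore
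$$\mathbb E\|y^{\tau+i}-y^\tau\|^2\lesssim R\qquad(0\le i\le\ell).$$

Apply Lemma B.2 to the output window with $y=y^\tau$. We bound its three terms in turn.

- Since $w^k-y^\tau=r^k-m^k+y^k-y^\tau$, we have $\mathbb EQ\lesssim R$.
- Since $\beta\ell\bar v=y^\tau-y^{\tau+\ell}-\beta\sum_{j=\tau}^{\tau+\ell-1}\zeta^j$, we have $\mathbb E\|\bar v\|^2\lesssim R$.
- The noise in this last identity has mean zero given $\tau$ and $y^\tau$. Hence
$$2\beta\ell\,\mathbb E\langle\bar v,y^\tau-z^\star\rangle=\mathbb E\big(\|y^\tau-z^\star\|^2-\|y^{\tau+\ell}-z^\star\|^2\big)+\mathbb E\|y^{\tau+\ell}-y^\tau\|^2 .$$
The first expectation telescopes over $\tau$. It is at most $K^{-1}\sum_{k<\ell}\mathbb E\|y^k-z^\star\|^2$, which is $\lesssim R$ by (8).

Thus $\mathbb E\|v(\bar h)\|^2\lesssim R$. Since $v(\bar h)\in T\bar z$, undoing the scaling gives both rates.

For the complexity bounds, take the largest admissible $\beta$ with $C\beta\bar\sigma^2\le\varepsilon^2/2$, and $K=\lceil2CL^2D^2/(\beta\varepsilon^2)\rceil$. Here $C\ge1$, so $K\ge\ell$. The admissible values are $\beta\le c^2\delta$ and, for Algorithm 2, also $\beta M^2\le c^3\delta^2L^2$. ∎

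### C.4 Almost sure convergence

We use the theorem of Robbins and Siegmund (1971). Let $X_k,Y_k\ge0$ be adapted, with $\mathbb E_kX_{k+1}\le X_k-Y_k+\epsilon_k$ for summable constants $\epsilon_k\ge0$. Then $X_k$ converges and $\sum Y_k<\infty$ almost surely.

Apply it to (7) and (6). Almost surely, $\mathcal U_k$ and $\|e^k\|$ converge, and
$$\sum_k\alpha_kG_k<\infty,\qquad G_k:=\|v^k\|^2+\|m^k\|^2+\|\tilde r^k\|^2+\|e^k\|^2 .$$
It follows that $e^k\to0$, that $y^k$ and $\tilde r^k$ are bounded, and that $\sum\alpha_k\|\tilde v^k\|^2<\infty$. Moreover $\|\tilde v^{k+1}-\tilde v^k\|=O(\alpha_k)$.

Now $\liminf\|\tilde v^k\|=0$. For any $\eta>0$, every sufficiently late passage of $\|\tilde v^k\|$ from below $\eta$ to above $2\eta$ contributes a fixed positive amount to the last series. Hence $\tilde v^k\to0$, and so $v^k\to0$. This proves the first claim.

Suppose (1) holds at every zero, and write $\mathcal U_k(z^\star)$ to show the dependence on $z^\star$. Almost surely, $\mathcal U_k(z^\star)$ converges for all $z^\star$ in a countable dense subset of $\operatorname{zer}T$. Since $y^k$ is bounded, it then converges for all $z^\star\in\operatorname{zer}T$.

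Choose a subsequence along which $G_k\to0$ and $y^k\to z^\infty$. Along it, $z^k=y^k-m^k+r^k-v^k\to z^\infty$. The graph of $T$ is closed, so $z^\infty\in\operatorname{zer}T$. Then $\mathcal U_k(z^\infty)$ tends to zero along the subsequence, and hence along the whole sequence. Since $\mathcal N_k\le2\mathcal U_k$, we conclude that $z^k\to z^\infty$. ∎

## D Proofs for the lower bounds

It suffices to prove Theorem 7.1 for each of its two terms separately and then halve $c_0$.

### D.1 Hiding coordinates

Let $\iota:\{1,\dots,N\}\to\{1,\dots,n\}$ be a uniformly random injection. Define $U:\mathbb R^N\to\mathbb R^n$ by $Ue_j=e_{\iota(j)}$, and fix $\kappa>0$. Say that $X\in\mathbb R^n$ has *depth at most $j$* if $|X_{\iota(i)}|\le\kappa\|X\|$ for all $i>j$.

**Lemma D.1.** Let $2K\le N$, and let $G_\iota:\mathbb R^n\to\mathbb R^n$ be a family of maps. Suppose that for $j\le2K-2$ and $X$ of depth at most $j$, the value $G_\iota(X)$ is a function of $X$ and $\iota(1),\dots,\iota(j+2)$ only. If $n$ is large enough in terms of $N$ and $\kappa$, then the output of any algorithm making $K$ calls to $G_\iota$ has depth at most $2K$ with probability at least $9/10$.

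*Proof.* Consider a simulated run that answers the $k$-th call by the function given for $j=2k-2$, extended arbitrarily to other points. Count the output as query $K+1$. Then the $k$-th query depends only on the algorithm's seed and $\iota(1),\dots,\iota(2k-2)$.

At most $\kappa^{-2}$ coordinates of a query exceed $\kappa$ times its norm. Each remaining $\iota(i)$ is conditionally uniform on at least $n-N$ values. So, except with probability $(K+1)N/(\kappa^2(n-N))$, the $k$-th query has depth at most $2k-2$ for every $k$. On that event, the simulated and true runs coincide. ∎

For $\mu\in(0,1]$, define $P:\mathbb R^n\to\mathbb R^N$ by
$$P(X)_j=\psi\big(X_{\iota(j)},\kappa\|X\|\big),\qquad\psi(t,a)=\operatorname{sign}(t)\min\{|t|,(1+\mu)(|t|-a)_+\}.$$
The function $\psi$ is $(1+\mu)$-Lipschitz in each argument and satisfies $|\psi(t,a)-t|\le a$. It equals $0$ when $|t|\le a$, and equals $t$ when $|t|\ge a(1+\mu)/\mu$. Hence $P$ is $(1+\mu)(1+\kappa\sqrt N)$-Lipschitz and
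$$\|P(X)-U^\top X\|\le\kappa\sqrt N\|X\|. \tag{9}$$
If $X$ has depth at most $j$, then $P(X)$ is supported on $\{1,\dots,j\}$ and is determined by $X$ and $\iota(1),\dots,\iota(j)$.

### D.2 The deterministic term

**Lemma D.2.** For $\delta\in(0,1]$ and $N\ge3$, there is a 1-Lipschitz map $F_0:\mathbb R^N\to\mathbb R^N$ with a zero $z^\star$ such that:

1. $\|z^\star\|\le9\sqrt{\delta N}+2$, and no coordinate of $z^\star$ vanishes.
2. For some $\nu_0>0$ and all $z$, $\langle F_0z,z-z^\star\rangle\ge(2\delta-1)\|F_0z\|^2+\nu_0\|z-z^\star\|^2$.
3. If $z$ is supported on $\{1,\dots,j\}$ with $0\le j<N$, then $F_0z$ is supported on $\{1,\dots,j+1\}$ and $\|F_0z\|\ge1/250$.

*Proof.* **Construction.** Choose $q\in(0,1)$ such that $\eta=(1-q)/\sqrt q$ satisfies $72\delta\le\eta^2\le80\delta$. Then $q\ge1/82$. Let
$$\phi(t)=-10^{-3}\big(\min\{t,\tfrac12-t\}\big)_+ .$$
For a sequence $x_0,\dots,x_{N+1}$, write $g_k=(x_k-x_{k-1})/\eta$. Define the sequence $x^\star$ by
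$$x^\star_N=1,\qquad g^\star_k=-\sqrt q\,(-\tfrac12)^{N+1-k}\quad(1\le k\le N+1).$$
Summing the alternating series gives $x_k^\star\in[\frac12,1]$ for $1\le k\le N$, and $x^\star_{N+1}=q$.

Extend each $x\in\mathbb R^N$ by $x_0=x_0^\star+q(x_1-x_1^\star)$ and $x_{N+1}=qx_N$. For $1\le k\le N$, set
$$Z_k(x)=\eta\big(x_k-\phi(x_k)\big)-\tfrac32g_{k+1},\qquad V_k(x)=g_k+\tfrac12g_{k+1}+\eta\phi(x_k).$$
The function $Z_N$ is an increasing bijection of $x_N$. For $k<N$, $Z_k$ depends only on $x_k$ and $x_{k+1}$, and is an increasing bijection of $x_k$. So $Z$ is invertible by back substitution. Put $F_0=V\circ Z^{-1}$ and $z^\star=Z(x^\star)$. Then $F_0z^\star=V(x^\star)=0$.

**Property 1.** We have $\|z^\star\|\le\eta\sqrt N+\sqrt3$. Also,
$$\sqrt q\,z_k^\star=(1-q)x_k^\star+\tfrac32q(-\tfrac12)^{N-k}$$
is a polynomial in $q$ that is nonzero at $q=1$. We choose $q$ to avoid the finitely many roots of these polynomials.

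**Lipschitz continuity.** Take $x,x'\in\mathbb R^N$. Let $d=x-x'$ and $a=g-g'$, and let $\Delta$ denote the corresponding differences. The boundary conditions give
$$d_0=qd_1,\qquad d_{N+1}=qd_N,\qquad a_1=\sqrt q\,d_1,\qquad a_{N+1}=-\sqrt q\,d_N .$$
For $1\le k\le N$, put $p_k=a_k-a_{k+1}$ and $s_k=a_k+a_{k+1}$. Below, $d,p,s$ are vectors in $\mathbb R^N$ and $a\in\mathbb R^{N+1}$. Then
$$W:=\Delta Z+\Delta V=\eta d+p,\qquad\Delta V=\tfrac34s+\tfrac14p+\eta\Delta\phi .$$
Telescoping gives $\langle s,\eta d\rangle=q(d_N^2-d_1^2)=-\langle s,p\rangle$, so $\langle s,W\rangle=0$. Summation by parts gives
$$\langle p,\eta d\rangle=\frac\eta{\sqrt q}(a_1^2+a_{N+1}^2)+\eta^2\sum_{k=2}^Na_k^2\ge\eta^2\|a\|^2 .$$
In particular, $\|p\|\le\|W\|$ and $\eta\|d\|\le\|W\|$. Thus $\langle\Delta V,W\rangle\le(\frac14+10^{-3})\|W\|^2$, and
$$\|\Delta Z\|^2-\|\Delta V\|^2=\|W\|^2-2\langle\Delta V,W\rangle\ge0 .$$

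**Property 2.** Take $x'=x^\star$ and write $\phi=(\phi(x_k))_k$. Since $x_k^\star\ge\frac12$, we have $\langle\phi,d\rangle\ge10^3\|\phi\|^2$. Therefore
$$\langle V,W\rangle=\tfrac14\|p\|^2+\tfrac14\langle p,\eta d\rangle+\eta^2\langle\phi,d\rangle+\eta\langle\phi,p\rangle\ge\tfrac14\eta^2\|a\|^2+999\eta^2\|\phi\|^2 .$$
Also $\|V\|^2\le\frac92\|a\|^2+2\eta^2\|\phi\|^2$. Since $\eta^2\ge72\delta$,
$$\langle V,W\rangle\ge2\delta\|V\|^2+\tfrac18\eta^2\|a\|^2 .$$
The linear map $d\mapsto a$ is injective and $Z$ is Lipschitz. So $\|a\|$ is at least a positive multiple of $\|z-z^\star\|$. Substituting $W=z-z^\star+V$ proves the property.

**Property 3.** Back substitution gives $x_k=0$ for $k>j$, which proves the claim on supports. In particular, $x_N=x_{N+1}=g_{N+1}=0$. Hence
$$\sum_{k=1}^N(g_k+\tfrac12g_{k+1})^2\ge\tfrac14\|g\|^2 .$$
Let $\Psi(t)=-\int_0^t\phi$, which is nonnegative. Since $\phi$ is $10^{-3}$-Lipschitz, for $i\in\{k,k+1\}$ we have
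$$\eta\phi(x_k)g_i\ge\Psi(x_{i-1})-\Psi(x_i)-\tfrac1{2000}\eta^2g_i^2 .$$
Expand $\|V\|^2$, discard $\eta^2\|\phi\|^2$, and telescope:
$$\|V\|^2\ge\big(\tfrac14-\tfrac3{2000}\eta^2\big)\|g\|^2+2\Psi(x_0)+\Psi(x_1)\ge\tfrac18g_1^2+\Psi(x_1).$$
If $x_1\ge\frac14$, then $\Psi(x_1)\ge1/32000$. Otherwise, $g_1=g_1^\star+\sqrt q(x_1-x_1^\star)$ and $|g_1^\star|\le\sqrt q/8$ give $|g_1|\ge\sqrt q/8$. In both cases $\|V\|\ge1/250$. ∎

**Embedding.** Take $N=2K+3$, $\mu=\delta/10$ and $X^\star=Uz^\star$. Define
$$F(X)=UF_0(P(X))+\mu\big(X-UP(X)\big).$$
We let $\kappa\to0$. All estimates are uniform in $n$ and $\iota$. The Lipschitz constant of $F$ is at most $(1+\mu)^2+\mu+o(1)$, hence at most $1+\delta$ for small $\kappa$.

Compare $F$ with
$$F_1(X)=UF_0(U^\top X)+\mu(X-UU^\top X).$$
Let $\rho'=-(1-\delta)/(1+\delta)$, so that $\rho'\le\min\{0,2\delta-1\}$. Let $\nu_1=\min\{\nu_0,\mu\}$. Property 2 gives
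$$\langle F_1(X),X-X^\star\rangle-\rho'\|F_1(X)\|^2\ge\nu_1\|X-X^\star\|^2 .$$
We have $\|F(X)-F_1(X)\|\le2\|P(X)-U^\top X\|$. For small $\kappa$, this vanishes on the ball of radius $\frac12\min_k|z_k^\star|$ around $X^\star$. Outside that ball it is $o(1)\|X-X^\star\|$, by (9). Also $\|F_1(X)\|\le\|X-X^\star\|$. Hence, for small $\kappa$, $F(X^\star)=0$ and
$$\langle F(X),X-X^\star\rangle-\rho'\|F(X)\|^2\ge\tfrac12\nu_1\|X-X^\star\|^2 . \tag{10}$$
Since $1+\rho'(1+\delta)=\delta$, Assumption 1 holds with the required value of $\delta$.

If $\|F(X)\|\le1$, then (10) bounds $\|X\|$ independently of $\kappa$. If $X$ also has depth at most $2K$, then property 3 and (9) give
$$\|F(X)\|\ge\|F_0(P(X))\|-\mu\|U^\top X-P(X)\|\ge\tfrac1{250}-o(1).$$
Fix $\kappa$ so that every point of depth at most $2K$ has residual at least $1/300$. By property 3, Lemma D.1 applies to $F$. Averaging over $\iota$ yields a fixed instance on which the output has residual at least $1/300$ with probability at least $9/10$.

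Finally, replace $F$ by $600\varepsilon F(\cdot/b)$, where $b=600(1+\delta)\varepsilon/L$. This operator is $L$-Lipschitz, has the same $\delta$, and has residual at least $2\varepsilon$ at the points above. Its solution has norm at most $b\,(9\sqrt{\delta(2K+3)}+2)$. This is at most $D$ when $\varepsilon\le c_0LD$ and $K\le c_0L^2D^2/(\delta\varepsilon^2)$, for a small absolute constant $c_0$. ∎

### D.3 The noise term

We first build a bounded map whose approximate fixed points can be reached only by following a long path.

**Lemma D.3.** For $N\ge4$, there is a map $H:\mathbb R^N\to\operatorname{conv}\{e_1,\dots,e_{N-1}\}$, Lipschitz with an absolute constant, with the following property. If $y$ is supported on $\{1,\dots,j\}$ with $0\le j\le N-4$, then $H(y)$ is supported on $\{1,\dots,j+2\}$ and $\|y-H(y)\|\ge1/20$.

*Proof.* Let $\Gamma:\mathbb R\to\mathbb R^N$ interpolate $\Gamma(k)=e_k$ linearly for $1\le k\le N-1$, and let it be constant outside $[1,N-1]$. Let $R(y)$ be 20 times the distance from $y$ to this path.

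Suppose $R(y)<4$. Then $y$ is at distance less than $1/5$ from some segment $[e_k,e_{k+1}]$. The weights $\omega_i=(y_i-\frac14)_+$ vanish for $i\notin\{k,k+1\}$, and $\omega_k+\omega_{k+1}\ge\frac12-\frac{\sqrt2}5>\frac15$. Thus
$$\pi(y):=\frac{\sum_ii\,\omega_i}{\sum_i\omega_i}=k+\frac{\omega_{k+1}}{\omega_k+\omega_{k+1}}\in[k,k+1].$$
The same $k$ works near $y$, so $\pi$ is locally Lipschitz with an absolute constant. Define
$$H(y)=\begin{cases}\Gamma(\pi+2),&R\le1,\\ \Gamma(\pi+6-4R),&1\le R\le2,\\ (3-R)\Gamma(\pi-2)+(R-2)e_1,&2\le R\le3,\\ e_1,&R\ge3.\end{cases}$$
The pieces agree on their overlaps. So $H$ is locally, and therefore globally, Lipschitz with an absolute constant. The claim on supports follows from $\pi(y)\le j$.

For the displacement, there are two cases.

- Suppose $R\le1$, or $2\le R\le3$ with $\pi>4$. Then $H(y)$ vanishes in coordinates $k$ and $k+1$. When $R\le1$, this uses $k\le j\le N-4$. One of $y_k,y_{k+1}$ exceeds $1/4$, so $\|y-H(y)\|\ge1/4$.
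- In all other cases, $R\ge1$ and $H(y)$ lies on the path. When $2\le R\le3$ and $\pi\le4$, it lies on $[e_1,e_2]$. So $\|y-H(y)\|\ge1/20$. ∎

**The instance.** Let $D'\ge200$, and set
$$\nu=\frac4{D'},\qquad N=2K+4,\qquad\mu=1,\qquad\kappa=\min\Big\{\frac1{200\sqrt N},\frac1{2D'}\Big\}.$$
Put $u=Ue_N$, and write $X=x+tu$ with $x\perp u$. Let $\chi(X)=\min\{1,(3-\|X\|)_+\}$. Define
$$\begin{aligned}
F(X)&=x-\chi(X)\,UH(P(X))+f(X)\,u,\\
f(X)&=\min\big\{t-\nu,\ \max\{2\kappa\|x\|-\nu/2,\ t-D'\}\big\}.
\end{aligned}$$
The operator $F$ is Lipschitz with an absolute constant $L_0$, and $F(D'u)=0$.

**The Minty inequality.** Since $\|H\|\le1$ and $UH\perp u$,
$$\langle F(X),X-D'u\rangle\ge\tfrac12\|x\|^2-\tfrac12\chi^2+f\cdot(t-D').$$
The right side is nonnegative in each of three cases.

- If $t\ge D'$, then $\chi=0$ and $f\ge0$.
- If $t\le0$, then $f\le-\nu$, so $f\cdot(t-D')\ge\nu D'=4$.
- If $0<t<D'$, put $s=D'-t$. We have
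$$2\kappa s\|x\|\le\tfrac12\|x\|^2+2\kappa^2s^2\le\tfrac12\|x\|^2+\nu s/4 .$$
Therefore $\frac12\|x\|^2-fs\ge\min\{s^2,\nu s/4\}\ge0$. If $\chi>0$, then $t<3$ and $s\ge D'/2$, so this minimum is at least $1/2$.

Thus (1) holds with $\rho=0$, and hence with every $\rho\le0$.

**Points of small depth.** Suppose $X$ has depth at most $2K$. Then $|t|\le\kappa\|X\|\le2\kappa\|x\|$, so $f=t-\nu$ and
$$F(X)+\nu u=X-\chi(X)\,UH(P(X)). \tag{11}$$
If $\|X\|\ge2$, the right side has norm at least 1. Otherwise $\chi=1$, and Lemma D.3 with (9) shows that its norm is at least $\frac1{20}-2\kappa\sqrt N\ge\frac1{25}$. Since $\nu\le1/50$, in both cases
$$\|F(X)\|\ge1/50 .$$
By (11) and Lemma D.3, the family $G_\iota=F+\nu u$ satisfies the hypothesis of Lemma D.1.

**The oracle.** For $\sigma'>0$, let $p=\nu^2/(\nu^2+\sigma'^2)$ and
$$\hat F(X,\xi)=F(X)+\nu(1-\xi/p)\,u,\qquad\xi\sim\operatorname{Bernoulli}(p).$$
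The noise has mean zero and variance $\sigma'^2$, and it does not depend on $X$.

Suppose $K\le\sigma'^2D'^2/160$, so that $Kp\le1/10$. Number the samples in order of first use. With probability at least $9/10$, and independently of $\iota$, the first $K$ samples all equal zero. On that event every call returns $G_\iota(X)$, however the samples are reused. By Lemma D.1, the output has residual at least $1/50$ with overall probability at least $4/5$. Averaging over $\iota$ fixes an instance.

**Scaling.** Replace $\hat F$ by $100\varepsilon\hat F(\cdot/b,\xi)$, where $b=100L_0\varepsilon/L$. Take $D'=D/b$ and $\sigma'=\sigma/(100\varepsilon)$. The mean operator is $L$-Lipschitz, its solution has norm $D$, and the variance is $\sigma^2$. The residual bound becomes $2\varepsilon$.

The requirements $D'\ge200$ and $K\le\sigma'^2D'^2/160$ follow from $\varepsilon\le c_0LD$ and $K\le c_0L^2D^2\sigma^2/\varepsilon^4$, for a small absolute constant $c_0$. Together with Section D.2, this proves Theorem 7.1. ∎
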